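# Measuring the whole Lyapunov spectrum of noisy globally coupled systems from time series of polynomial length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical evidence suggests that the Lyapunov spectrum of a globally coupled system can be measured from very few of its variables. We prove that it can, with explicit error bounds, when the units are subject to dynamical noise. For $N$ logistic-type maps with mixing time $\tau$, a record of length $T$ determines every exponent to within $N^2\tau^{3/2}T^{-1/2}$, up to logarithmic factors. The local map, the coupling constant and the noise level are all unknown. One may record a single unit and the mean field, or just two units. In the second case $N$ may be unknown too, and it is recovered exactly. The power of $T$ is optimal, and two-unit records must have length at least of order $N$. We also obtain a polynomial bound for generic analytic units with several components, time delays and several species. No hyperbolicity or gap between exponents is assumed.

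> Recurrence analysis needs an amount of data that grows exponentially with the dimension of the attractor. Global coupling offers a way around this, because the equation of one unit tells us the equation of all the others. However, Lyapunov exponents can react very strongly to a small error in the equations, so a good fit does not by itself give a good spectrum. We show that noise limits this reaction to a power of the number of units. As long as the system relaxes in polynomial time, its whole spectrum can then be measured from a polynomial amount of data, in some cases without ever observing the mean field.

## I. INTRODUCTION

When the equations of a chaotic system are known, its Lyapunov exponents are computed by the QR method [1]. When only a time series is available, the classical approach estimates Jacobians from close returns [2]. The record needed for this grows exponentially with the dimension [3].

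Shimizu and Takeuchi [4] observed that, under global coupling, it is enough to learn the local map from one unit and the mean field, and then to emulate the full system. They tested this numerically on two deterministic models. They gave no error bound, and left noise, embedding and inhomogeneity open. Recurrent neural networks also reproduce Lyapunov spectra, from full [5] or partial [6] observations, again on numerical evidence. Convergence theorems exist for noisy autoregressions [7], but they concern the largest exponent, in fixed dimension, with the whole state observed. Work on large globally coupled systems [8] describes the exponents of known equations. To our knowledge, no method has been proved to measure the full spectrum of a large nonlinear system from a few variables with polynomially many data.

The main obstacle is the passage from equations to exponents. Exponents can be discontinuous functions of a deterministic system [9], and they are singular at zero coupling [10]. For independent random matrices they are continuous [11], but the usual Hölder estimates require a gap between exponents and do not track the dimension [12]. In globally coupled maps most exponents are nearly equal [8].

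Here we overcome this obstacle for noisy systems. Section II describes the method and reduces its analysis to three structural properties. Section III treats logistic-type maps, with an upper bound (Theorem 1) and lower bounds (Theorem 2). Section IV treats general units (Theorem 3).

The scheme of fitting and then emulating is that of Ref. [4]. Using noise to stabilize exponents and to join long matrix products is an idea from Refs. [13]. Averaging over one or two local variables is borrowed from localization theory [14]. Parameters of mean-field diffusions [15] and sizes of networks [16] have previously been inferred from a few units, by other means.

## II. METHOD

### A. Setting and algorithm

Let $X(t)\in\mathbb R^n$, with $n\le CN$, be the state of $N\ge2$ units. At each step the new values of the units are $\mu(X(t))+\sigma\xi(t)$. The components of $\mu$ are bounded, and the $\xi(t)$ are independent standard Gaussian vectors. If the units have memory, their older values are shifted. Let $J_t$ be the Jacobian of this step, let $\lambda_1\ge\dots\ge\lambda_n$ be the Lyapunov exponents, and put $\Lambda_k=\lambda_1+\dots+\lambda_k$.

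We write $|\cdot|$ for the Euclidean norm of any array, $\|\cdot\|_p$ for the $L^p$ norm of a random variable, and TV for total variation distance. The positive constants $c,C$ may depend on the class of local maps and on the allowed failure probability $\eta$. They never depend on $N$, $k$, $\tau$ or the length of a trajectory.

Let $\tau$ be an integer such that the laws of $X(\tau)$ from any two initial states are within TV distance $1/2$. One exists because the drift is bounded and the noise is Gaussian. We assume that such a $\tau$ is known. The stationary law $\pi$ is unique, and hence invariant under permutations of identical units. The record is taken from the stationary process.

We use three standard facts. First, initial conditions are forgotten at rate $2^{-\lfloor t/\tau\rfloor}$, so

$$\operatorname{Var}\Big[\frac1T\sum_{t<T}\varphi(X(t))\Big]\le \frac{C\tau}{T}\sup|\varphi|^2. \tag{1}$$

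Second, consider another chain with parameters $\hat\mu$ and $\hat\sigma\in[c,C]$, and the same initial law. Pinsker's inequality [17] and the chain rule for relative entropy give, for paths of $L$ steps,

$$\mathrm{TV}^2\le C\sum_{t<L}\mathbb E|(\hat\mu-\mu)(X(t))|^2+CNL(\hat\sigma-\sigma)^2. \tag{2}$$

Third, if that chain has kernel $\hat P$ and also mixes in time $\tau$, the triangle inequality gives

$$\mathrm{TV}(\pi,\hat\pi)\le2\,\mathrm{TV}(\pi,\pi\hat P^\tau). \tag{3}$$

The method has two steps.

*Step I.* Fit the local dynamics to the record, as specified in Secs. III and IV.

*Step II.* Run the fitted system from the zero state for $2L$ steps, with fresh noise. Apply the QR method to the last $L$ steps, starting from a uniformly random orthonormal frame. Repeat this independently $\lceil8\log(2n/\eta)\rceil$ times, and let $\hat\lambda_k$ be the median of the $k$th outputs.

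### B. Accuracy of the emulation

Fix $k$ and put

$$\Phi_{s,t}=\wedge^k(J_{t-1}\cdots J_s),\qquad F_L=\log|\Phi_{0,L}|,$$

where $\wedge^k$ denotes the matrix of $k\times k$ minors. By subadditivity, $\Lambda_k=\lim\mathbb EF_L/L=\inf\mathbb EF_L/L$.

A *site* is a pair $y=(j,t)$ of a unit and a time. Our systems will have three properties.

**(M) Multilinearity.** The operator norm of $J_t$ is at most $C$. Each site carries a bounded vector $\Gamma_y$ of fixed dimension and with first component 1, determined by the argument of the local map at $y$. Every minor of $J_t$ is a multilinear form in $\Gamma_{1,t},\dots,\Gamma_{N,t}$.

If $\Psi$ is an array of multilinear forms in the $\Gamma_y$, let $\Psi^S$ be the array of its coefficients with respect to the sites in $S$. It is multilinear in the remaining sites. We write $\Psi^*$ when $S$ contains all sites involved.

**(A) Anticoncentration.** There is $\alpha\in(0,1]$ with the following property. Each site $y$ belongs to a set $S(y)$ of at most $C$ sites. There is a $\sigma$-field $\mathcal G_y$ that determines the arguments of the local maps outside $S(y)$, and every $\mathcal G_y$-measurable unit vector $w$ satisfies

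$$\mathbb P\Big(\big|\big\langle w,\textstyle\bigotimes_{y'\in S(y)}\Gamma_{y'}\big\rangle\big|\le u\Big)\le Cu^\alpha. \tag{4}$$

**(B) Connectivity.** We have $|\Phi_{0,L}^*|\ge e^{-CNL}$. There is also $b\le CN$ such that all constant matrices $A,A'$ satisfy

$$|(A'\Phi_{0,b}A)^*|\ge e^{-CN^2}|A'|\,|A|.$$

**Lemma 1.** *If $\Psi^*\ne0$, then $\big\|\log|\Psi|-\log|\Psi^S|\big\|_4\le C\,\#S$.*

*Proof.* By induction it suffices to take $S=\{y\}$, with $\Psi^S\neq0$ almost surely. Using the components equal to 1, regard $\Psi$ as multilinear in all sites of $S(y)$. The array $W=\Psi^{S(y)}$ is $\mathcal G_y$-measurable, and $|\Psi|\le C|\Psi^{\{y\}}|\le C|W|$. View $W$ as a matrix acting on $\bigotimes\Gamma_{y'}$. It has boundedly many columns, so its largest singular value is at least $c|W|$. Applying (4) to the corresponding singular vector gives

$$\mathbb P(|\Psi|<u|W|)\le Cu^\alpha. \tag{5}$$

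Thus $\log(|\Psi|/|\Psi^{\{y\}}|)$ has exponential tails. ∎

**Lemma 2.** *For $L\ge2$,*

$$\|F_L-L\Lambda_k\|_2\le CN^2+CN\tau\sqrt L\log L .$$

*Proof.* Property (M) gives $F_L\le CNL$. Together with Lemma 1 and (B), this gives $\|F_L\|_4\le CNL$ and $|\Lambda_k|\le CN$.

To bound the bias, apply Lemma 1 to the $Nb$ middle sites of $\Phi_{0,2L+b}$. By (B),

$$\mathbb EF_{2L+b}\ge2\,\mathbb EF_L-C_1N^2 .$$

Hence $(\mathbb EF_L-C_1N^2)/(L+b)$ does not decrease under $L\mapsto2L+b$, and it is at most its limit $\Lambda_k$. Therefore $0\le\mathbb EF_L-L\Lambda_k\le CN^2$.

To bound the variance, let $\Delta_t$ denote conditional expectation given $X(0),\dots,X(t)$, minus that given $X(0),\dots,X(t-1)$. Put $\ell=\tau\lceil4\log_2L\rceil$ and $G=\log|\Phi_{0,L}^S|$, where $S$ consists of the sites with times in $[t,t+\ell)\cap[0,L)$. Then $\|F_L-G\|_2\le CN\ell$ and $\|G\|_4\le CNL$.

The variable $G$ does not depend on the states in that time window. Let $X'$ be a copy of the chain that agrees with $X$ before time $t$ and is resampled at time $t$. Couple the two so that they agree from time $t+\ell$ on, except with probability $L^{-4}$. By Jensen's and Hölder's inequalities,

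$$\|\Delta_tG\|_2\le\|G(X)-G(X')\|_2\le2\|G\|_4/L\le CN .$$

So $\|\Delta_tF_L\|_2\le CN\ell$. Summing the squares of these $L$ orthogonal increments finishes the proof. ∎

Let $\hat F_L$ be the analogue of $F_L$ formed with the fitted Jacobians, evaluated along the *same true trajectory*. That trajectory is stationary and independent of the record.

**Lemma 3.** *Fix the fitted system. Suppose that:*

*(i) the last $L$ emulated states are within TV distance $1/16$ of a stationary true trajectory;*

*(ii) for each $k$, $\mathbb P(|\hat F_L-F_L|>L\delta)\le1/16$.*

*Then, with probability at least $1-\eta/2$,*

$$\max_k|\hat\lambda_k-\lambda_k|\le C\Big(\delta+\frac{N^2}{L}+\frac{N\tau\log L}{\sqrt L}\Big). \tag{6}$$

*Proof.* Couple the trajectories using (i). When they agree, the first $k$ QR outputs sum to $L^{-1}\log|\hat\Phi_{0,L}\,\omega|$, where $\omega$ is the wedge product of the first $k$ frame vectors. The singular value decomposition gives

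$$2^{-n/2}|\det O_k|\le|\hat\Phi_{0,L}\,\omega|/|\hat\Phi_{0,L}|\le1,$$

where $O_k$ is a $k\times k$ corner of a uniformly random orthogonal matrix. Generating that matrix by Gram–Schmidt from Gaussian vectors shows that $\mathbb E(-\log|\det O_k|)\le Cn\log n$.

Now use (ii), Lemma 2 and Markov's inequality for $k-1$ and $k$. One run estimates $\lambda_k$ within the bound (6) with probability at least $3/4$. By Hoeffding's inequality, the median fails with probability at most $\eta/(2n)$. Sum over $k$. ∎

## III. GLOBALLY COUPLED LOGISTIC-TYPE MAPS

### A. System

We consider Kaneko's model [18] with noise:

$$X_j(t+1)=(1-K)f(X_j(t))+Km(t)+\sigma\xi_j(t),\qquad m(t)=\frac1N\sum_if(X_i(t)). \tag{7}$$

To prevent escape, the argument of $f$ is reduced modulo 2 to $[-1,1)$. We assume that, for some constant $B$:

- $f$ is analytic and bounded by $B$ on a fixed complex neighborhood of $[-1,1]$;
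- $|f''|\ge1/B$ on $[-1,1]$;
- $1/B\le K\le1-1/B$ and $1/B\le\sigma\le B$.

This covers $f(x)=1-ax^2$ for every $a\ne0$, $0<K<1$ and $\sigma>0$. That case is the first example of Ref. [4], with noise added and with the argument $X_j$ of the map as the observed variable.

Put $g=(1-K)f$ and $\kappa=K/(1-K)$. Then

$$\mu_j=g(X_j)+\frac\kappa N\sum_ig(X_i),\qquad J_t=MD_t,\qquad M=\mathrm{Id}+\frac\kappa N\mathbf 1\mathbf 1^{\mathsf T},$$

where $D_t$ is diagonal with entries $d_j(t)=g'(X_j(t))$.

At weak coupling, $\tau$ is logarithmic in $N$. Let $\Omega=\sup g-\inf g$. Let $\rho$ be the overlap, $1-\mathrm{TV}$, of two Gaussians of variance $\sigma^2$ whose means differ by $\Omega$. Couple two copies of the system maximally, unit by unit. The expected fraction of disagreeing units is multiplied at each step by at most $1-\rho+\kappa\Omega/(\sigma\sqrt{2\pi})$. Hence

$$\kappa\Omega\le\rho\sigma\quad\Longrightarrow\quad\text{one may take }\tau=\lceil2\rho^{-1}\log(2N)\rceil. \tag{8}$$

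Theorem 1 does not assume (8).

We allow two kinds of record of length $T$:

- **(a)** $X_1(t)$ and $m(t)$, with $N$ known;
- **(b)** $X_1(t)$ and $X_2(t)$, with $N$ unknown.

In both cases $f$, $K$ and $\sigma$ are unknown.

### B. Results

Set

$$q=\lceil\log^2T\rceil,\qquad \epsilon=\sqrt{\tau/T}\,\log^{13}T,\qquad L=\lfloor(N^2\epsilon^2\log T)^{-1}\rfloor .$$

Polynomials will be evaluated at reduced arguments.

For record (a), Step I fits $X_1(t+1)$ by least squares as $\hat g(X_1(t))+\hat Km(t)$, with $\hat g$ a polynomial of degree at most $q$. The mean squared residual is $\hat\sigma^2$.

For record (b), let $g_0$ be $g$ minus its average over $[-1,1]$. The mean field cancels in the difference

$$X_1(t+1)-X_2(t+1)=g_0(X_1(t))-g_0(X_2(t))+\sigma(\xi_1(t)-\xi_2(t)).$$

We fit $g_0$ by least squares among polynomials of degree at most $q$ with zero average. Half the mean squared residual is $\hat\sigma^2$.

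The remaining parameters follow from symmetry. Define

$$Z_j=g_0(X_j(t)),\qquad Y_j=X_j(t+1)-Z_j,\qquad \bar Z=\frac1N\sum_jZ_j,\qquad v=\operatorname{Var}\bar Z .$$

Then $Y_j=(1+\kappa)(g-g_0)+\kappa\bar Z+\sigma\xi_j$, where $g-g_0$ is a constant. Permutation invariance gives $\operatorname{Cov}(\bar Z,Z_1)=v$. Therefore

$$\begin{gathered}
\operatorname{Cov}(Y_1,Z_1)=\kappa v,\qquad \operatorname{Cov}(Y_1,Y_2)=\kappa^2v,\\
\frac1N=\frac{v-\operatorname{Cov}(Z_1,Z_2)}{\operatorname{Var}Z_1-\operatorname{Cov}(Z_1,Z_2)},\qquad
g=g_0+\frac{\mathbb EY_1-\kappa\,\mathbb EZ_1}{1+\kappa}.
\end{gathered} \tag{9}$$

These identities are exact at finite $N$. We solve them for $\kappa,v,1/N$ and $g$, using $\hat g_0$ and time averages. We take $\hat N$ to be the integer whose reciprocal is nearest to the estimate of $1/N$, and use it in Step II.

**Theorem 1.** *Let $T\ge3$ and*

$$\delta=N^2\tau^{3/2}\,T^{-1/2}\log^{15}T .$$

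*If $\delta\le c$, then for either record, with probability at least $1-\eta$,*

$$\max_{1\le k\le N}|\hat\lambda_k-\lambda_k|\le C\delta .$$

*For record (b), $\hat N=N$ on the same event.*

On this event the method uses a number of arithmetic operations polynomial in $N$ and $T$. Under (8), accuracy $\delta$ is reached with $T$ of order $N^4/\delta^2$, up to logarithms.

The proof uses three lemmas.

**Lemma 4.** *Properties (M), (A) and (B) hold with $\Gamma_{j,t}=(1,d_j(t))$, $S(y)=\{y\}$ and $\alpha=1$. Moreover, for $S=\{(j,t),(j,t+1)\}$ and $u\le1$,*

$$\mathbb P(|\Psi|<u|\Psi^S|)\le Cu\log(2/u). \tag{10}$$

*Property (A) persists if $g'$ is replaced by $\hat g'$ at any sites, provided $\|\hat g-g\|_{C^2}\le c$.*

*Proof.* Property (M) is clear. Let $U$ be the reduced value of $X_j(t)$, or of the pair $(X_j(t),X_j(t+1))$, and condition on all other variables $X_i(s)$.

The conditional density of $U$ is proportional to a product of two kinds of factors. The first are the wrapped Gaussian densities of the entries of $U$, which lie in $[c,C]$. The second are Gaussian densities of the conditioned coordinates at times $t+1$ and $t+2$. At each of these times, varying $U$ moves the mean by a bounded amount along one fixed direction.

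The ratio of the supremum to the infimum of the conditional density is therefore at most $C\exp(C|\zeta_1|+C|\zeta_2|)$. Here $\zeta_1,\zeta_2$ are the components of the actual noise along those directions. Since $|g''|\ge c$, the corresponding multipliers have a conditional density whose supremum has expectation at most $C$. The same holds for $\hat g'$.

On a bounded interval, an affine function with unit coefficient vector has modulus at most $u$ on a set of measure at most $Cu$. This proves (A). For a function affine in each of two variables, applying this bound in one variable and integrating over the other gives $Cu\log(2/u)$. Then (10) follows as (5) did.

For (B), taking every $D_t=\mathrm{Id}$ gives $|\Phi_{0,L}^*|\ge2^{-NL/2}$. Since $M-\mathrm{Id}$ has rank one,

$$\wedge^kM=(1+\kappa k/N)\,\mathrm{Id}+\kappa H. \tag{11}$$

The matrix $H$ does not depend on $\kappa$. Its entry $H_{I'I}$ is $\pm1/N$ if the $k$-element sets $I,I'$ differ by one exchange, and zero otherwise.

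Let $I$ index the largest row of $A$, and $I'$ the largest column of $A'\wedge^kM$. Join $I$ to $I'$ by a sequence of $b=N+1$ sets in which neighbors are equal or differ by one exchange. Substitute the corresponding coordinate projections for the $D_t$. The singular values of $M$ are at least 1, so

$$|A'\Phi_{0,b}A|\ge(c/N)^N2^{-N}|A'|\,|A| .$$

The substituted vectors $\Gamma_y$ have norm at most $\sqrt2$, so the left side is at most $2^{Nb/2}|(A'\Phi_{0,b}A)^*|$. ∎

The next lemma is the central estimate. The coupling constant is not random, but (11) lets the random multipliers on both sides of $M$ control its effect.

**Lemma 5.** *If $\|\hat g-g\|_{C^2}+|\hat\kappa-\kappa|\le\gamma\le c$, then*

$$\mathbb E|\hat F_L-F_L|\le CNL\gamma\log^2(1/\gamma).$$

*Proof.* If $V\ge0$ and $\mathbb P(V>s)\le C\log(2s)/s$ for $s\ge1$, then

$$\mathbb E\log(1+C\gamma V)=\int_0^\infty\frac{C\gamma\,\mathbb P(V>s)}{1+C\gamma s}\,ds\le C\gamma\log^2(1/\gamma). \tag{12}$$

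We first replace the factors $M$ by $\hat M$, one at a time. Let $\Psi$ and $\Psi'$ be the exterior powers of the whole product before and after the replacement between $D_t$ and $D_{t+1}$. Let $\Psi_H$ be the same product with $H$ in place of that factor $\wedge^kM$. By (11),

$$|\Psi'-\Psi|\le C\gamma(|\Psi|+|\Psi_H|).$$

Write $H=\sum_jH_j$, where $H_j$ keeps the entries with $j\in I'\setminus I$. Then $\kappa\Psi_{H_j}$ is exactly the part of the polynomial $\Psi$ that contains $d_j(t+1)$ but not $d_j(t)$. Since $\kappa\ge c$,

$$\frac{|\Psi'|}{|\Psi|}\le1+C\gamma+C\gamma\sum_jV_j,\qquad V_j=\frac{|\Psi^{\{(j,t),(j,t+1)\}}|}{|\Psi|}.$$

By (10), (12) and subadditivity of $x\mapsto\log(1+x)$, the positive part of $\log(|\Psi'|/|\Psi|)$ has mean at most $CN\gamma\log^2(1/\gamma)$. Exchanging $\kappa$ and $\hat\kappa$ bounds the negative part. The last factor $M$ has no $D$ after it, and replacing it changes the logarithm by at most $C\gamma$.

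We next replace the $NL$ multipliers, one at a time. At site $y$ we have $|\Psi'-\Psi|\le\gamma|\Psi^{\{y\}}|$. Apply (5) with $\alpha=1$, and then (12), to both $\Psi$ and $\Psi'$. Each replacement changes the logarithm by at most $C\gamma\log^2(1/\gamma)$ in mean. All intermediate products are almost surely nonzero by Lemma 1. Summing the changes proves the lemma. ∎

**Lemma 6.** *Under the hypothesis of Theorem 1, with probability at least $1-\eta/2$, Step I finds the correct $N$ and*

$$|\hat\sigma-\sigma|\le C\epsilon,\qquad \|\hat g-g\|_{C^2}+|\hat\kappa-\kappa|\le CN\epsilon,\qquad \int|\hat\mu-\mu|^2d\pi\le CN^2\epsilon^2 .$$

*Proof.* The hypothesis makes $T$ large and $N^2\epsilon$ small. Use the orthonormal Legendre basis. The vector of regressors then has norm at most $Cq$. By the Markov brothers' inequality, a polynomial with unit coefficient vector has $C^2$ norm at most $Cq^5$. By analyticity, truncating $g$ at degree $q$ costs at most $T^{-2}$ in $C^2$.

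Let $\Sigma$ and $\hat\Sigma$ be the true and empirical second-moment matrices of the regressors. The error in the coefficients is $\hat\Sigma^{-1}W$, where $W$ is the time average of the regressors multiplied by the noise plus the truncation error. By (1) and orthogonality of martingale increments, with probability at least $1-\eta/4$,

$$|\hat\Sigma-\Sigma|\le Cq^2\sqrt{\tau/T},\qquad |W|\le Cq/\sqrt T,$$

and the empirical second moment of the noise is correct within $CT^{-1/2}$. The mean squared residual differs from this empirical moment by $W^{\mathsf T}\hat\Sigma^{-1}W+O(T^{-1})$. Thus the bound on $\hat\sigma$ will follow from the lower bounds on $\Sigma$ below.

Given $X(t-1)$, the reduced values of the $X_j(t)$ are independent, with densities at least $c$. In particular, each $g(X_j(t))$ has conditional variance at least $c$.

*Record (a).* Let $\psi=u(X_1)+\beta m$, with $u$ a polynomial. Conditioning on $X(t-1)$ and $X_1(t)$ gives $\mathbb E\psi^2\ge c\beta^2/N$. Also $\int u^2\le C(\mathbb E\psi^2+\beta^2)$. Hence $\Sigma\succeq(c/N)\mathrm{Id}$ and $\hat\Sigma\succeq\Sigma/2$.

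The coefficient error is at most $CN|W|$, which gives the second claim. The prediction errors $e_j=\hat g(X_j)+\hat Km-\mu_j$ satisfy

$$\int e_j^2\,d\pi\le CN|W|^2+CT^{-4}\le CN\epsilon^2$$

for every $j$, by symmetry. Since the average of the $\mu_j$ is $m$, we have $\hat\mu-\mu=\hat Me$. This gives the third claim.

*Record (b).* The reduced pair has joint density at least $c$, so $\Sigma\succeq c\,\mathrm{Id}$ and $\|\hat g_0-g_0\|_{C^2}\le Cq^6/\sqrt T\le\epsilon$. Except with further probability $\eta/4$, all the moments of $Y_1,Y_2,Z_1,Z_2$ in (9) are estimated within $C\epsilon$. This again follows from (1) and martingale orthogonality.

Conditional independence gives $v\ge c/N$. The denominator in the formula for $1/N$ equals $\frac12\mathbb E(Z_1-Z_2)^2\ge c$. Consequently $\kappa$ and $g-g_0$ are estimated within $C\epsilon/v$, while $v$ and $1/N$ are estimated within $C\epsilon$. As $N^2\epsilon$ is small, $\hat N=N$. Finally,

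$$\hat\mu_j-\mu_j=(\hat\kappa-\kappa)(\bar Z-\mathbb E\bar Z)+O(\epsilon),$$

whose mean square is at most $C\epsilon^2/v\le CN\epsilon^2$. ∎

*Proof of Theorem 1.* Condition on the event of Lemma 6. On it, $\sup|\hat\mu-\mu|^2\le CN^3\epsilon^2$. Start the true and fitted chains at zero. By (2), their paths of $2L$ steps satisfy

$$\mathrm{TV}^2\le C\sum_{t<2L}\big(N^2\epsilon^2+N^3\epsilon^22^{-\lfloor t/\tau\rfloor}\big)\le CN^2\epsilon^2(L+N\tau)\le C/\log T .$$

Here we used that $L/(N\tau)$ is large when $\delta$ is small. After $L$ steps the true chain is within $2^{-\lfloor L/\tau\rfloor}$ of stationarity. So condition (i) of Lemma 3 holds.

Lemma 5 with $\gamma=CN\epsilon$ gives condition (ii), with error $CN^2\epsilon\log^2T\le C\delta$. The other two terms in (6) are at most $C\delta^2$ and $C\delta$. ∎

We now show that neither the power of $T$ nor the growth with $N$ is an artifact of the method.

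**Theorem 2.** *There are $g$ and $\sigma$ such that the systems with $\kappa\in[1,2]$ satisfy the assumptions above and (8), and the following holds. Consider any estimator of $\lambda_1$, which may know $g$, $\sigma$ and $N$.*

*(i) If it sees the states of all units for $T\ge C\log(2N)$ steps, then for some $\kappa$ its error is at least $c/\sqrt T$ with probability at least $1/3$.*

*(ii) If it sees record (b) with $T\le cN$, then for some $\kappa$ its error is at least $c$ with probability at least $1/3$.*

*Proof.* Take $g(x)=x+x^2/20+c_0$, so that $\Omega=2$. Take $\sigma$ large enough that $\rho\sigma\ge4$. Let $Q$ be the kernel of the uncoupled chain $x\mapsto g(x)+\sigma\xi$. By the intermediate value theorem, choose $c_0\in[-2,2]$ so that $g$ has mean zero under the stationary law of $Q$.

The Jacobians have positive entries, with row sums between $0.9(1+\kappa)$ and $1.1(1+\kappa)$. Thus

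$$\lambda_1|_{\kappa=2}-\lambda_1|_{\kappa=1}\ge\log(27/22). \tag{13}$$

Let $h=N^{-1}\sum_jg(X_j)$ and $a_l=\|N^{-1}\sum_jQ^lg(X_j)\|_2$ under $\pi$. The oscillation of $Q^lg$ is at most $(1-\rho)^l\Omega$, and $a_l\to0$. Conditioning on the preceding state gives

$$a_l\le a_{l+1}+(1-\rho)^l\,\Omega\Big(\frac{\kappa a_0}{\sigma\sqrt{2\pi}}+\frac1{\sqrt N}\Big).$$

Summing over $l$ yields $a_0\le a_0/2+CN^{-1/2}$. Hence $\mathbb Eh^2\le C/N$.

We use the two-point method [17]. If two laws of the data are within TV distance $1/3$, then under one of them any estimator misses by half the difference of the targets with probability at least $1/3$.

For (i), changing $\kappa$ to $\kappa'$ changes each $\mu_j$ by $(\kappa'-\kappa)h$. By (2) and (3), the stationary records are within distance $C(\sqrt T+\sqrt\tau)|\kappa'-\kappa|$. Divide $[1,2]$ into $\lceil C\sqrt T\rceil$ equal intervals. By (13), the values of $\lambda_1$ at the ends of one of them differ by at least $c/\sqrt T$.

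For (ii), compare the two observed units with two independent stationary $Q$-chains. One step of $Q\otimes Q$ moves the two-unit marginal of $\pi$ by at most $C\,\mathbb E|h|$, and $Q\otimes Q$ contracts TV distance by the factor $1-\rho^2$. The initial laws are therefore within $CN^{-1/2}$. By convexity, each further step contributes relative entropy at most $C\,\mathbb Eh^2$. So the records for $\kappa=1$ and $\kappa=2$ are both within $C\sqrt{T/N}$ of the same law. Now use (13). ∎

## IV. GENERAL UNITS WITH DELAYS AND SEVERAL SPECIES

### A. System

We now drop the additive form of the coupling. Let $x_j\in\mathbb R^d$ and $m=N^{-1}\sum_jx_j$, and consider

$$\begin{gathered}
x_j(t+1)=f_j(p_j(t))+\sigma\xi_j(t),\\
p_j(t)=\big(x_j(t),\dots,x_j(t-r+1),\,m(t),\dots,m(t-r+1)\big).
\end{gathered} \tag{14}$$

There are $n=Ndr$ exponents. The units belong to a fixed number of species, each of known size at least 2, and $f_j$ depends only on the species. We record the mean field and one unit of each species. With one species and $r=1$, this is the general setting of Ref. [4] with noise.

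For compactness, the maps are $2\pi$-periodic in each argument. They belong to the Banach space $\mathcal A$ of real analytic maps with norm $\|f\|=\sup_\nu e^{|\nu|/B}|f_\nu|$, where $f_\nu$ are the Fourier coefficients. We assume known bounds $\|f_j\|\le B$ and $1/B\le\sigma\le B$.

Let $\Gamma_{j,t}$ list all minors of the $d\times2dr$ matrix $Df_j(p_j(t))$, beginning with the empty minor 1. Take two units $j,j'$ of the same species and set

$$x_j(t)=s,\qquad x_{j'}(t)=z-s .$$

Varying $s$ leaves the mean field unchanged. It moves only the $2r$ arguments $p_y$ with $y\in S=\{j,j'\}\times\{t,\dots,t+r-1\}$. Let $\theta$ collect $z$ and the other entries of these arguments. It ranges over a torus $\Theta$ that does not depend on $N$.

We call $f$ *nondegenerate* if, for every $\theta$, the components of $\bigotimes_{y\in S}\Gamma_y$ are linearly independent functions of $s$.

### B. Results

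Call a candidate $(u,\sigma')$, consisting of one map per species and a noise level, *admissible* if it obeys the bounds above and its $N$-unit chain mixes in time $\tau$. Let $R(u)$ be its mean squared one-step prediction error on the record. Step I minimizes

$$R(u)+|R(u)-d\sigma'^2|$$

over admissible candidates, to within $1/T$. The mixing constraint prevents the fit from creating a spurious attractor at values of $m$ that the record never visits. We make no claim about the computational cost of this minimization.

**Theorem 3.** *Nondegenerate maps form an open dense subset of $\mathcal A$. Suppose that the map of each species is nondegenerate. Then there are $C$ and $\beta$, independent of $N$, with the following property. If $0<\delta\le1/2$,*

$$T\ge C(N\tau/\delta)^\beta\qquad\text{and}\qquad L=\lceil(N\tau/\delta)^3\rceil,$$

*then $\max_{k\le n}|\hat\lambda_k-\lambda_k|\le C\delta$ with probability at least $1-\eta$.*

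**Lemma 7.** *For nondegenerate maps, system (14) has properties (M), (A) and (B).*

*Proof.* The rows of $J_t$ that update unit $j$ equal $Df_j(p_j(t))$ times a constant matrix. The rows that shift the memory are constant. The Laplace and Cauchy–Binet formulas give multilinearity. The norm bound holds because averaging over units is an orthogonal projection.

For (A), condition on $z$ and all the other variables. The conditional density of $s$ is proportional to a Gaussian of covariance $(\sigma^2/2)\mathrm{Id}$ times the $2r$ transition densities of the sites in $S$. Those transitions have bounded means. As in Lemma 4, the conditional density of $s$ modulo $2\pi$ has a supremum with expectation at most $C$.

For a unit vector $w$, the function $\varphi(s)=\langle w,\bigotimes_S\Gamma_y\rangle$ is analytic and not identically zero. At each $(w,\theta,s)$, therefore, either $\varphi$ or one of its directional derivatives of some order is nonzero. It stays bounded away from zero nearby. The sublevel lemma [19] states that $|\varphi^{(l)}|\ge c$ on an interval implies that $\{|\varphi|\le u\}$ has measure at most $Cu^{1/l}$ there. Fubini's theorem and a finite cover of the compact set of triples $(w,\theta,s)$ give (4).

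For (B), we may substitute arbitrary matrices for the $Df_j(p_j(t))$. Regard the tangent coordinates as registers labelled by unit, component and time modulo $r$. One step overwrites the oldest registers of each unit. The new values are arbitrary linear combinations of that unit's registers and of the averages of registers over units. Overwriting each register by itself gives a permutation matrix, which proves the first part of (B).

In one cycle of $r$ steps we can perform any one of the following operations:

- multiply the registers by chosen numbers in $\{0,\pm1\}$;
- add or subtract one register to or from another in the same unit;
- add to a register of unit $i$ the sum, over all units other than $i$, of the registers with a given label, multiplied by $\pm1/2$.

Take a register $v$ outside unit $i$. Perform the third operation with $+1/2$, flip the sign of $v$, perform it with $-1/2$, and flip $v$ back. The net effect is to add $v$ alone. Subtraction is similar. Three additions or subtractions exchange two registers up to sign.

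Thus $12n+1$ cycles suffice to map the coordinates in any $k$-element set $I$ onto those in any other such set $I'$, up to signs, and to annihilate the rest. The exterior power of this map is $\pm e_{I'}e_I^{\mathsf T}$. Choosing the largest row of $A$ and the largest column of $A'$ gives $|A'\Phi_{0,b}A|\ge2^{-n}|A'|\,|A|$, with $b=r(12n+1)$.

The substituted $\Gamma_y$ are bounded, except for at most one per cycle, which has norm at most $CN$. The product of their norms is at most $e^{CN^2}$, and (B) follows. ∎

*Proof of Theorem 3.*

*Genericity.* Linear independence at a given $\theta$ is witnessed by finitely many values of $s$, and it persists under small changes of $(f,\theta)$. Compactness of $\Theta$ gives openness.

For density, let $D$ be the number of components of $\bigotimes_S\Gamma_y$, and fix $\theta_0$. Choose $D(\dim\Theta+1)$ values $s_i$ such that all the points $p_y(s_i;\theta_0)$ are distinct on the torus. Almost every choice works, since different sites depend on $s$ in different slots or with opposite signs. The points stay distinct for $\theta$ near $\theta_0$.

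Let $V$ be the space of trigonometric polynomials of a sufficiently large fixed degree. Its elements can interpolate arbitrary first derivatives at these points. So the map from $(u,\theta)$ to the list of matrices $D(f+u)(p_y(s_i;\theta))$ is a submersion.

Split the $s_i$ into $\dim\Theta+1$ groups of size $D$. If $f+u$ is degenerate at $\theta$, the determinant of the $D$ tensors in each group vanishes. Each determinant is a nonzero polynomial in its own set of matrix entries, because distinct minors are linearly independent polynomials. The bad pairs $(u,\theta)$ therefore have codimension greater than $\dim\Theta$, and their projection to $V$ has measure zero. Covering $\Theta$ by finitely many neighborhoods shows that $f+u$ is nondegenerate for almost every $u\in V$.

*The fit.* Expand $u-f$ in a Fourier series. Its coefficients have a summable bound that does not depend on $u$. By (1) and martingale orthogonality, the time averages of $e^{i\nu\cdot p}$, $\xi e^{i\nu\cdot p}$ and $|\xi|^2$ deviate from their means by at most $C\sqrt{\tau/T}$ in expectation. Put $\epsilon=(\tau/T)^{1/4}$. With probability at least $1-\eta/2$,

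$$\sup_u\big|R(u)-d\sigma^2-\mathbb E_\pi|u-f|^2\big|\le C\epsilon^2,$$

where the last term is averaged over species. Comparing the minimizer with the true system, which is admissible, gives

$$\mathbb E_\pi|(\hat f_j-f_j)(p_j)|^2\le C\epsilon^2,\qquad|\hat\sigma-\sigma|\le C\epsilon^2. \tag{15}$$

By symmetry this holds for every $j$. We condition on this event. With $\beta=1+128/\alpha$ and $C$ large, the hypothesis on $T$ makes $NL\epsilon^{\alpha/8}$ as small as we wish.

*The derivatives.* We can shift any one coordinate of $p_j(t)$ by $\sqrt\epsilon$ by moving units at a single time. For a coordinate of $x_j$, move unit $j$, and move another unit oppositely. For a coordinate of $m$, move every other unit by $\sqrt\epsilon\,N/(N-1)$.

Up to time $t$, this changes the conditional means in at most $r$ steps, each by a vector of norm at most $C\sqrt{N\epsilon}$. The likelihood ratio of the shifted path to the original one thus has second moment at most $e^{CN\epsilon}\le C$. By (15) and Cauchy–Schwarz, $|\hat f_j-f_j|$ has mean at most $C\epsilon$ at the shifted point as well. Both maps are bounded in $C^2$, so a difference quotient gives

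$$\mathbb E|\hat\Gamma_y-\Gamma_y|\le C\sqrt\epsilon. \tag{16}$$

*The exponents.* Replace $\Gamma_y$ by $\hat\Gamma_y$ in $\Phi_{0,L}$, one site at a time. At the step for $y$, let $W$ be the array of coefficients with respect to $S(y)$. It is $\mathcal G_y$-measurable. Let $\Psi$ be its contraction with the true vectors on $S(y)$.

By (5) and (16), except with probability $C\epsilon^{\alpha/8}$, we have $|\Psi|\ge\epsilon^{1/8}|W|$ and $|\hat\Gamma-\Gamma|\le\epsilon^{1/4}$ throughout $S(y)$. The products before and after the replacement are then both within $C\epsilon^{1/4}|W|\le C\epsilon^{1/8}|\Psi|$ of $\Psi$. Summing over the $NL$ sites shows that $|\hat F_L-F_L|\le1\le L\delta$ with probability at least $15/16$. This is condition (ii) of Lemma 3.

By (2), (3) and (15), the TV distance in condition (i) is at most $C\sqrt{NL}\,\epsilon+2^{-\lfloor L/\tau\rfloor}\le1/16$. For our choice of $L$, the right side of (6) is at most $C\delta$. ∎

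## V. CONCLUSIONS

We have shown that the entire Lyapunov spectrum of a noisy globally coupled system can be measured from a bounded number of variables, with a record polynomial in the system size, the mixing time and the inverse accuracy. Compared with Ref. [4], this supplies an error bound for every exponent, and it admits dynamical noise, delay coordinates and several species. For logistic-type maps it also removes the need to measure the mean field or to know the number of units.

The results have limits. The constants deteriorate as the noise or the coupling tends to zero, so deterministic systems are not covered. Measurement noise is not covered either. We proved $\tau=O(\log N)$ only under (8), and $\tau$ may be much larger when several collective states coexist. Theorem 3 concerns generic maps and does not apply to the linearly coupled oscillators of Ref. [4]. Finally, at fixed accuracy and weak coupling, the necessary length of a two-unit record lies between $N$ and $N^4$, up to logarithms. The exact power remains open.
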